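\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\crys}{{\mathrm{crys}}}
\newcommand{\st}{{\mathrm{st}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Ainf}{\mathrm{A}_{\mathrm{inf}}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rD}{\mathrm{D}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
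\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Guo--Yang's purity conjecture on $p$-adic local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Yang attached a weak $F$-isocrystal to every $p$-adic local system on the generic fiber of a smooth formal scheme, and conjectured that its generic rank is the dimension of the space of crystalline periods at the Shilov point. We prove this conjecture and its semi-stable version, with no restriction on the local system, the prime, or the ramification. We also show that the locus where the rank drops is a divisor. The tools are an intersection formula for relative crystalline periods and a spreading-out theorem over the relative Robba ring.
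\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The purity conjecture}
Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $k$, and put $W=W(k)$. Let $X$ be a smooth connected $p$-adic formal scheme over $\cO_K$, with generic fiber $X_\eta$. The completed local ring of $X$ at the generic point of $X_k$ is a discrete valuation ring. If $L$ is its fraction field, then $\Spa(L)$ is the \emph{Shilov point} of $X_\eta$.

Purity theorems assert that this one point controls the $p$-adic Hodge theory of a $\Zp$-local system $T$ on $X_\eta$. If $T|_{\Spa(L)}$ is crystalline, then so is $T$. This is due to Tsuji \cite{Tsu}, with later proofs by Moon \cite{Moo24} and, over unramified bases, by Abhinandan \cite{Abh23}. Du--Liu--Moon--Shimizu \cite{DLMS24} proved the semi-stable analogue, and Guo \cite{Guo26} extended the crystalline statement to regular models.

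A general local system has some crystalline periods, but fewer than its rank. To record them, Guo and Yang \cite[Thm.~1.10]{GY24} constructed the \emph{crystalline Riemann--Hilbert functors} $T\mapsto\cE_{\crys,T}$ and $T\mapsto\cE_{\st,T}$. Their values are \emph{weak $F$-isocrystals}. Such an object assigns an $F$-isocrystal to each open subset of $X_k$, but its restriction maps are only injective, so the rank can grow as the open subset shrinks. The largest open subset on which it is an actual $F$-isocrystal is its \emph{pure locus}. Guo and Yang predicted that no further periods appear in the passage from the pure locus to the Shilov point.

\begin{conjecture}[{\cite[Conj.~1.14]{GY24}}]\label{conj}
Let $T$ be any $\Zp$-local system on $X_\eta$ and let $*\in\{\crys,\st\}$. The rank of $\cE_{*,T}$ on its pure locus equals the dimension of $\rD_{*,L}(T|_{\Spa(L)})$.
\end{conjecture}

The purity theorems above settle the case where this dimension is the rank of $T$. The conjecture does not reduce to that case by passing to a sub local system, since periods need not come from a crystalline subrepresentation. For instance, overconvergent eigenforms of finite slope give irreducible two-dimensional representations with a single crystalline period \cite{Kis03}. For the same reason $T$ need not be de Rham, so the relative monodromy theorem \cite{Du26} does not apply. The basic difficulty is that an element of $L$ is defined on an open subset of $X$ modulo each power of $p$, but these open subsets may shrink forever. One has to show that this does not happen to a period.

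To state the result, call a nonempty open $U\subseteq X$ \emph{small} if $U=\Spf(R\otimes_W\cO_K)$, where $R$ is $p$-completely \'etale over a formal torus over $W$. Put $L_0=(R_{(p)})^\wedge_p[1/p]$, so that $L=L_0\otimes_W\cO_K$. The $F$-isocrystal $\cE_{*,T}(U)$ is given by the usual $R[1/p]$-module $\rD_{*,R}(T)$ of Galois invariants in $T\otimes\cO\rB_*$, and $\rD_{*,L}$ is the corresponding $L_0$-vector space for the field $L$. We recall the definitions in \S\ref{sub:rings} and \S\ref{sub:reductions}.

\begin{maintheorem}[Purity]\label{thm:A}
Let $T$ be any $\Zp$-local system on $X_\eta$ and let $*\in\{\crys,\st\}$. The natural map
\[
\rD_{*,R}(T)\otimes_{R[1/p]}L_0\longrightarrow \rD_{*,L}(T|_{\Spa(L)})
\]
is injective for every small open $U$, and becomes an isomorphism after replacing $U$ by a dense principal open subset. In particular, Conjecture~\ref{conj} holds.
\end{maintheorem}

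The pure locus can be smaller than $X_k$, even when $T$ has finite monodromy (Example~\ref{ex}). Our second result determines the codimension of its complement.

\begin{maintheorem}[The rank drops along a divisor]\label{thm:B}
The complement in $X_k$ of the pure locus of $\cE_{*,T}$ is empty or of pure codimension one.
\end{maintheorem}

The pullback of $\cE_{*,T}$ to a classical point $x$ injects into $\rD_*(T|_x)$, by \cite[Thm.~1.10(ii),(v)]{GY24}. We therefore obtain a specialization theorem for periods.

\begin{maincorollary}\label{cor:C}
There is a divisor $Z\subset X_k$, possibly empty, such that
\[
\dim\rD_*(T|_x)\geq\dim\rD_{*,L}(T|_{\Spa(L)})
\]
for every classical point $x\in X_\eta$ whose reduction lies outside $Z$.
\end{maincorollary}

\subsection{An intersection formula}
Because $T$ is arbitrary, induction and tensor product reduce everything to the case $K=W[1/p]$ and $*=\crys$. Then $L=L_0$. Let $V$ be the rational Galois representation given by $T$ on a small open $\Spf(R)$. Andreatta and Brinon \cite{AB08} attach to $V$ a $(\varphi,\Gamma)$-module $N_R$ over the Robba ring $\cR_R$ of Laurent series with coefficients in $R[1/p]$. Let $N_L$ be its base change to the Robba ring $\cR_L$ with coefficients in $L$.

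\begin{maintheorem}[Intersection formula]\label{thm:D}
For every $V$, there is a Frobenius equivariant $L$-linear injection $\rD_{\crys,L}(V)\hookrightarrow N_L[1/t]$, under which
\[
\rD_{\crys,R}(V)=\rD_{\crys,L}(V)\cap N_R[1/t].
\]
\end{maintheorem}

The technique of intersecting an \'etale object over $R$ with an object at the Shilov point is used for crystalline and semi-stable local systems in \cite{Tsu,Moo24,Abh23,DLMS24}, and for Frobenius modules over regular prisms in \cite[\S3]{Guo26}. There the two objects have the same rank. Here they do not, and we work with Robba rings in place of lattices of finite height. Over a perfect residue field, the description of $\rD_\crys$ by the Robba ring is due to Berger \cite{Ber02}, and we use his theorem.

\subsection{Spreading out over the Robba ring}
It remains to show that the intersection is large. This is a statement about Laurent series. Let $\gamma$ be the $L$-linear automorphism of $\cR_L$ that sends the variable $\mu$ to $(1+\mu)^{1+p^2}-1$.

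\begin{maintheorem}[Spreading out]\label{thm:E}
Let $N$ be a finite free $\cR_R$-module with commuting semilinear operators $\varphi$ and $\gamma$ whose matrices are invertible. For every $\varphi$-stable $L$-subspace of $(N\otimes\cR_L)^{\gamma=1}$, there is $f\in R\smallsetminus pR$ such that the subspace has a basis in $N\otimes\cR_{R\langle1/f\rangle}$.
\end{maintheorem}

To prove this, we take a normalized basis of the $\gamma$-invariants and measure its distance from $N$ on a closed annulus. The Frobenius equation bounds the distance on the two boundary circles by a constant times the distance on two interior circles. This constant does not change when $R$ is localized. On the other hand, the equation for $\gamma$ and the Hahn--Banach theorem show that, after one localization, the interior distance is as small a multiple of the boundary distance as we like. So the distance is zero. The comparison of an annulus with its interior is in the spirit of the Cartan--Serre finiteness argument.

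\subsection{Convention}
The prime $p$ is arbitrary and $|p|=1/p$. After enlarging $k$ inside $\cO_{X_k}$, we may assume that $X_k$ is geometrically connected. Norms and distances of matrices are maxima over the entries.

In Sections \ref{sec:spread} and \ref{sec:periods} we assume $K=W[1/p]$. We fix a $p$-completely \'etale algebra $R$ over $W\langle z_1^{\pm1},\dots,z_d^{\pm1}\rangle$ such that $R/p$ is a domain. Write $\kappa$ for the fraction field of $R/p$, and put $\cO_L=(R_{(p)})^\wedge_p$. Let $\sigma$ be the Frobenius lift on $R$ and $\cO_L$ with $\sigma(z_i)=z_i^p$. To \emph{shrink} $R$ is to replace it by $R_f:=R\langle1/f\rangle$ for some $f\in R\smallsetminus pR$. This does not change $L$, and the filtered union of the rings $R_f$ is dense in $\cO_L$.

\section{Laurent series and spreading out}\label{sec:spread}
This section is devoted to Theorem~\ref{thm:E}. We first treat the whole space of $\gamma$-invariants, and then its Frobenius-stable subspaces.

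\subsection{The distance function}
We begin with an elementary observation. Let $S_1\subseteq S_2$ be $p$-complete $p$-torsionfree rings with $S_1/p\subseteq S_2/p$. By successive approximation, every $x\in S_2[1/p]$ outside $S_1[1/p]$ can be written as
\begin{equation}\label{eq:digit}
x=x_0+p^lb,\qquad x_0\in S_1[1/p],\quad l\in\mathbb{Z},\quad b\in S_2,\quad \bar b\notin S_1/p.
\end{equation}

\begin{definition}
Let $S$ be $p$-complete and $p$-torsionfree with $S/p$ a domain, and let $I\subseteq[2,\infty)$ be an interval. Let $\cR_S^I$ be the ring of series $x=\sum_{j\in\mathbb{Z}}a_j\mu^j$ with $a_j\in S[1/p]$ such that $|a_j|p^{-j/s}\to0$ as $|j|\to\infty$, for all $s\in I$. Put
\[
|x|_s=\max_j|a_j|p^{-j/s},\qquad \cR_S=\bigcup_m\cR_S^{[m,\infty)},\qquad t=\log(1+\mu).
\]
We write $\cR_L$ for $\cR_{\cO_L}$, and similarly for other fields. For $a\in L$, let $\delta(a)$ be the distance from $a$ to the closed subring $R[1/p]$. For $x\in\cR_L^I$ and $s\in I$, put
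\[
\delta_s(x)=\max_j\delta(a_j)p^{-j/s}.
\]
\end{definition}

Thus $\delta_s$ is an ultrametric seminorm on $\cR^I_L$ with kernel $\cR_R^I$. It depends on $R$, whereas $|\cdot|_s$ is unchanged by shrinking. The map $\varphi\colon\cR^I_L\to\cR^{pI}_L$ acts by $\sigma$ on coefficients and sends $\mu$ to $(1+\mu)^p-1$. The automorphism $\gamma$ preserves $\cR^I_L$ and each $|\cdot|_s$. Both maps preserve the series with coefficients in $R[1/p]$.

\begin{lemma}\label{lem:dist}
Let $x,y\in\cR_L^I$ and $s\in I$.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\delta_s(xy)\leq\max\{\delta_s(x)|y|_s,\ |x|_s\delta_s(y)\}$.
\item $\delta_{ps}(\varphi(x))=\delta_s(x)$.
\item If $a\in\cO_L$ reduces to a unit of $R/p$, then $\delta(a^{-1})\leq\delta(a)$.
\item If $x\in\cR_L$ and $tx\in\cR_R$, then $x\in\cR_R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Distances are attained since the valuation is discrete. For (i), choose $x_0,y_0\in\cR^I_R$ whose coefficients are nearest to those of $x,y$. Then $|x_0|_s\leq|x|_s$, and we use the identity $xy-x_0y_0=(x-x_0)y+x_0(y-y_0)$.

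For (ii), note that $R/p$ is normal, so $\bar b\notin R/p$ implies $\bar b^p\notin R/p$ for $\bar b\in\kappa$. By \eqref{eq:digit}, this gives $\delta(\sigma(a))=\delta(a)$ for $a\in L$. Now $\varphi(\mu)=\mu^pw$ with $w\in\Zp[1/\mu]$ and $|w-1|_{ps}<1$. Write
\[
\varphi(x)=\sum\sigma(a_j)\mu^{pj}+\sum\sigma(a_j)\mu^{pj}(w^j-1).
\]
The value of $\delta_{ps}$ is $\delta_s(x)$ on the first sum, and at most $|w-1|_{ps}\,\delta_s(x)$ on the second.

For (iii), a nearest element $a_0$ is a unit of $R$, and $|a^{-1}-a_0^{-1}|=|a-a_0|$. For (iv), choose a large $s$ at which $t$ has a single dominant term. Then $t$ is a unit in $\cR_R^{[s,s]}$, so $\delta_s(x)=0$.
\end{proof}

\begin{lemma}\label{lem:indep}
Suppose $I$ has nonempty interior, and let $A$ be an $n\times n$ matrix over $\cR^I_L$. Solutions of $A\gamma(v)=v$ in $(\cR^I_L)^n$ that are independent over $L$ are independent over the fraction field of $\cR^I_L$. In particular, the space of solutions has dimension at most $n$.
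\end{lemma}
\begin{proof}
By the usual argument with a shortest linear relation, it is enough to see that a $\gamma$-invariant meromorphic function lies in $L$. Restrict it to a closed subannulus, and choose a point $\mu_0$ that is not a pole and such that $1+\mu_0$ is not a root of unity. The $\gamma$-orbit of $\mu_0$ is infinite and the function is constant on it. A nonzero function on a closed annulus has finitely many zeros, so the function is constant.
\end{proof}

\subsection{Spreading out the invariants}
Let $N$ be as in Theorem~\ref{thm:E}. In a basis, the operators are $v\mapsto A_\varphi\varphi(v)$ and $v\mapsto A_\gamma\gamma(v)$ with $A_\varphi,A_\gamma\in\GL_n(\cR_R)$. Put
\[
D=\{v\in\cR_L^n:A_\gamma\gamma(v)=v\}.
\]

\begin{proposition}\label{prop:spread}
After shrinking $R$, the space $D$ has a basis in $\cR_R^n$ in which the Frobenius has matrix in $\GL_r(R[1/p])$, where $r=\dim_LD$.
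\end{proposition}
\begin{proof}
\textit{Step 1: Normalization.}
We may assume $r>0$. Let $\ell_{ij}(v)$ denote the coefficient of $\mu^j$ in the $i$-th entry of $v$. These functionals separate the points of $D$. So we can select $r$ of them, written $\lambda=(\lambda_1,\dots,\lambda_r)$, that define an isomorphism $D\to L^r$. Let $Y$ be the $n\times r$ matrix whose columns form the basis with $\lambda(Y)=1_r$. As $D$ is stable under Frobenius,
\begin{equation}\label{eq:frob}
A_\varphi\varphi(Y)=Y\Phi,\qquad\Phi=\lambda(A_\varphi\varphi(Y)).
\end{equation}
By Lemma~\ref{lem:indep}, $Y$ has a nonzero $r\times r$ minor. So does $\varphi(Y)$, and hence $\Phi\in\GL_r(L)$. Write $\det\Phi=p^la$ with $a\in\cO_L^\times$, and shrink $R$ so that $\bar a$ is a unit of $R/p$.

Choose $m$ such that $A_\varphi^{\pm1}$, $A_\gamma$ and $Y$ converge on $[m,\infty)$. The spaces of solutions of $A_\gamma\gamma(v)=v$ on the intervals $(m,p^hm)$ are finite-dimensional and decrease with $h$. Their intersection is $D$. We can therefore fix $m'=p^hm$ with $h\geq2$ such that
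\begin{equation}\label{eq:long}
\text{every solution on the open interval $(m,m')$ lies in $D$.}
\end{equation}
Put
\[
\Delta=\max\{\delta_m(Y),\delta_{m'}(Y)\},\qquad \Delta^\circ=\max\{\delta_{pm}(Y),\delta_{m'/p}(Y)\}.
\]

\textit{Step 2: There is a constant $c\geq1$ such that $\Delta\leq c\Delta^\circ$ holds for $R$ and all its further shrinkings.}
In this step, the constants implied by $\ll$ depend only on $\lambda$, $m$, $m'$ and the norms of $A_\varphi^{\pm1},Y,\Phi^{\pm1}$. They are thus unaffected by shrinking. Each $\lambda_i$ extracts a single coefficient, so \eqref{eq:frob} and Lemma~\ref{lem:dist}(i),(ii) give
\[
\delta(\Phi)\ll\delta_{p^2m}(A_\varphi\varphi(Y))\ll\delta_{pm}(Y)\leq\Delta^\circ.
\]
By Cramer's rule and Lemma~\ref{lem:dist}(i),(iii), we also have $\delta(\Phi^{-1})\ll\Delta^\circ$. Reading \eqref{eq:frob} in its two directions, we find
\begin{align*}
\delta_m(Y)&=\delta_{pm}(A_\varphi^{-1}Y\Phi)\ll\max\{\delta_{pm}(Y),\delta(\Phi)\}\ll\Delta^\circ,\\
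\delta_{m'}(Y)&=\delta_{m'}(A_\varphi\varphi(Y)\Phi^{-1})\ll\max\{\delta_{m'/p}(Y),\delta(\Phi^{-1})\}\ll\Delta^\circ.
\end{align*}

\textit{Step 3: Given $\eta>0$ and one functional $\ell=\ell_{i_0j_0}$, we have $\delta(\ell(Y))\leq\eta\Delta$ for some shrinking of $R$ and all further ones.}
Put $\omega_j=\max\{p^{-j/m},p^{-j/m'}\}$, so that
\begin{equation}\label{eq:Delta}
\Delta=\max_{i,j}\delta(\ell_{ij}(Y))\,\omega_j.
\end{equation}
For $m<s<m'$, the ratio $p^{-j/s}/\omega_j$ tends to zero as $|j|\to\infty$.

Let $E$ be the $L$-Banach space of formal sums $\theta=\sum c_{ij}\ell_{ij}$ with $|c_{ij}|/\omega_j\to0$, normed by $\|\theta\|=\max|c_{ij}|/\omega_j$. Its dual is the space of vectors $v$ of Laurent series for which $|\ell_{ij}(v)|\omega_j$ is bounded. Such vectors converge on $(m,m')$.

Let $u(v)=A_\gamma\gamma(v)-v$. This operator is $L$-linear, preserves $(\cR_R^{[m,\infty)})^n$, and is bounded for $|\cdot|_{pm}$. Hence each $\ell_{ij}\circ u$ is an element of $E$ with coefficients in $R[1/p]$. A vector in the dual of $E$ that is killed by all $\ell_{ij}\circ u$ lies in $D$, by \eqref{eq:long}. If it is also killed by $\lambda$, it is zero. The Hahn--Banach theorem holds over the discretely valued field $L$. So the elements $\ell_{ij}\circ u$ and $\lambda_i$ span a dense subspace of $E$, and we can write
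\begin{equation}\label{eq:HB}
\ell=\sum_{\text{finite}}a_{ij}\,\ell_{ij}\circ u+\sum_{i=1}^rb_i\lambda_i+\theta,\qquad\|\theta\|<\eta,
\end{equation}
with $a_{ij},b_i\in L$. After perturbing these finitely many scalars and shrinking $R$, we may assume that they lie in $R[1/p]$. Then \emph{all} coefficients of $\theta$ lie in $R[1/p]$, because this holds for the other terms of \eqref{eq:HB}. Apply \eqref{eq:HB} to $Y$. Since $u(Y)=0$ and $\lambda(Y)=1_r$, formula \eqref{eq:Delta} gives
\[
\delta(\ell(Y))=\delta(\theta(Y))\leq\|\theta\|\,\Delta\leq\eta\Delta.
\]

\textit{Step 4: Conclusion.}
Let $s\in\{pm,m'/p\}$. For all but finitely many $j$ we have $p^{-j/s}\leq\omega_j/(2c)$, and then
\[
\delta(\ell_{ij}(Y))\,p^{-j/s}\leq\Delta/(2c)
\]
by \eqref{eq:Delta}. By Step 3, after a single shrinking this inequality also holds for the finitely many remaining pairs $(i,j)$. Thus $\Delta^\circ\leq\Delta/(2c)$, and Step 2 forces $\Delta=0$. So $Y$ has entries in $\cR_R$. By \eqref{eq:frob}, $\Phi$ has entries in $R[1/p]$, and its determinant is a unit by Step 1.
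\end{proof}

\subsection{Frobenius-stable subspaces}
Theorem~\ref{thm:E} follows from Proposition~\ref{prop:spread} and the next lemma. The lemma is a variant of the familiar fact that slope filtrations exist over a dense open subset. We give a direct proof.

\begin{lemma}\label{lem:sub}
Let $\Phi\in\GL_r(R[1/p])$, and let $D_1\subseteq L^r$ be a subspace stable under $v\mapsto\Phi\sigma(v)$. After shrinking $R$, the space $D_1$ has a basis in $R[1/p]^r$.
\end{lemma}
\begin{proof}
By passing to Pl\"ucker coordinates, we may assume that $D_1$ is a line. Let $v$ be a generator with one coordinate equal to $1$. Then $\Phi\sigma(v)=p^hbv$ for some $h\in\mathbb{Z}$ and $b\in\cO_L^\times$. Embed $\cO_L$ in $W(\bar\kappa)$ compatibly with Frobenius. Choose $a\in W(\bar\kappa)^\times$ with $b\sigma(a)=a$. Then $v'=av$ satisfies $\sigma(v')=p^h\Phi^{-1}v'$.

Let $x$ be a coordinate of $v'$. Each $\sigma^j(x)$ is an $R[1/p]$-linear combination of the coordinates of $v'$. So there is a relation $\sum_{j=0}^rc_j\sigma^j(x)=0$ with $c_j\in R$ not all divisible by $p$. Shrink $R$ so that, for each coordinate $x$, the last $c_j$ not divisible by $p$ is a unit. Shrink further so that $\bar a^{\pm1}$ are integral over $R/p$.

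Let $\Lambda$ be the integral closure of $R/p$ in $\bar\kappa$. It is perfect, and $R\subseteq W(\Lambda)$. We claim that $x\in W(\Lambda)[1/p]$. If not, write $x=x_0+p^lb'$ as in \eqref{eq:digit} for the inclusion $W(\Lambda)\subseteq W(\bar\kappa)$. Then $\sum c_j\sigma^j(b')$ lies in $W(\Lambda)[1/p]\cap W(\bar\kappa)=W(\Lambda)$. Reducing modulo $p$ shows that $\bar b'$ is integral over $\Lambda$, a contradiction.

Since $a$ is a coordinate of $v'$, it is a unit of $W(\Lambda)$. So the coordinates of $v$ lie in $W(\Lambda)[1/p]\cap L$. This intersection is $R[1/p]$, by \eqref{eq:digit} and the equality $\Lambda\cap\kappa=R/p$.
\end{proof}

\section{Crystalline periods and the Robba ring}\label{sec:periods}
Our goal here is Theorem~\ref{thm:D}. After recalling the period rings, we place the periods at the Shilov point inside $N_L[1/t]$, and then determine which of them are defined over $R$.

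\subsection{Period rings}\label{sub:rings}
Let $C$ be the completion of an algebraic closure of $L$. Let $\overline R\subset\cO_C$ be the union of the finite normal $R$-subalgebras that are \'etale over $R[1/p]$ after inverting $p$. Write $P$ for its $p$-completion and $j\colon P\to\cO_C$ for the induced map. We have a homomorphism of Galois groups $G_L\to G_R$.

Fix compatible $p$-power roots $\epsilon$ of $1$ and $z_i^\flat$ of $z_i$. For $S\in\{R,\cO_L\}$, let $S_\infty$ be the $p$-completion of the ring obtained by adjoining them. Let $H\subseteq G_R$ be the subgroup that fixes these roots. Then $\Gamma=G_R/H=\Zp(1)^d\rtimes\Zp^\times$, and $G_L\to\Gamma$ is surjective. Let $\gamma_i\in\Zp(1)^d$ multiply $z_i^\flat$ by $\epsilon$ and fix the other $z_l^\flat$. Let $\gamma=1+p^2\in\Zp^\times$.

Let $Q$ be one of the perfectoid rings $P$, $\cO_C$, $S_\infty$, and put $\varpi=\epsilon-1\in Q^\flat$. Give $Q^\flat[1/\varpi]$ the spectral norm with $|\varpi|=1/p$. Its unit ball is $Q^\flat$. On $\Ainf(Q)[1/p,1/[\varpi]]$ we have the norms
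\[
\Bigl|\sum_l[x_l]p^l\Bigr|_s=\sup_l|x_l|^{1/s}p^{-l}\qquad(s>0).
\]
Let $\rB^I(Q)$ be the completion for the norms with $s\in I$. Put $\tR(Q)=\bigcup_m\rB^{[m,\infty)}(Q)$, and let $\rB^+(Q)$ be the closure of $\Ainf(Q)[1/p]$ in $\rB^{(0,\infty)}(Q)$. We use the following standard properties, for intervals with nonempty interior (see \cite{Ber02,KL15,FF18}).

\begin{enumerate}[label=\upshape(P\arabic*)]
\item\label{P1} Restriction to a subinterval is injective, and $\varphi\colon\rB^I(Q)\to\rB^{pI}(Q)$ is bijective with $|\varphi(x)|_{ps}=|x|_s$. Moreover $\rB^I(P)^H=\rB^I(R_\infty)$, and $\rB^I(\cO_{L,\infty})\subseteq\rB^I(\cO_C)$.

\item\label{P2} The restriction map factors naturally as $\rB^+(Q)\to\rB^+_\crys(Q)\to\rB^{(0,1/2]}(Q)$, compatibly with Frobenius. The first arrow exists because $[\varpi]^p/p\in\rA_\crys(Q)$. The second exists because $|p-[p^\flat]|_s\leq1/p$ for $s\leq1/2$.

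\item\label{P3} There is a Frobenius equivariant embedding $\iota\colon S[[\mu]]\to\Ainf(S_\infty)$ with $z_i\mapsto[z_i^\flat]$ and $\mu\mapsto[\epsilon]-1$, whose image is $\Gamma$-stable. For a compact interval $I\subset[2,\infty)$ with integer endpoints, it induces
\[
\rB^I(S_\infty)=\widehat{\bigoplus}_{b,a}\ \cR_S^I\cdot[\epsilon]^b[z^\flat]^a,\qquad b,a_1,\dots,a_d\in\mathbb{Z}[1/p]\cap[0,1).
\]
Indeed, these monomials form a $(p,\mu)$-adic basis of $\Ainf(S_\infty)$ over $S[[\mu]]$, and the two sides arise by the same rational localization.
\end{enumerate}
We regard $\cR_S$ as a subring of $\tR(S_\infty)$ through $\iota$. The field $L'=L(z_i^{1/p^\infty})^\wedge$ is absolutely unramified with perfect residue field. In \ref{P3}, the ring $\cR^I_{L'}$ is the sum of the terms with $b=0$.

For $(S,Q)=(R,P)$ or $(\cO_L,\cO_C)$, the ring $\cO\rA_\crys(Q)$ is the $p$-complete divided power polynomial ring over $\rA_\crys(Q)$ in the variables $\xi_i=z_i-[z_i^\flat]$. It is an $S$-algebra with a Frobenius, a Galois action, and derivations $\partial_i=\partial/\partial z_i$. Put $\cO\rB^+_\crys=\cO\rA_\crys[1/p]$ and $\cO\rB_\crys=\cO\rB^+_\crys[1/t]$. Setting $\xi_i=0$ defines
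\[
\ev\colon\cO\rB_\crys(Q)\longrightarrow\rB_\crys(Q).
\]
This map equals $\iota$ on $S$. It commutes with $\varphi$ and with the Galois elements that fix all $z_i^\flat$. Every element satisfies Taylor's formula
\begin{equation}\label{eq:taylor}
y=\sum_{\alpha\in\mathbb{N}^d}\ev(\partial^\alpha y)\,\xi^{[\alpha]}.
\end{equation}

For the rest of the section, $V$ is an arbitrary continuous representation of $G_R$ on a finite-dimensional $\Qp$-vector space. Put
\[
D_R=\rD_{\crys,R}(V)=(V\otimes\cO\rB_\crys(P))^{G_R},\qquad D_L=\rD_{\crys,L}(V)=(V\otimes\cO\rB_\crys(\cO_C))^{G_L}.
\]
We need three known theorems. None of them assumes that $V$ is crystalline.

\begin{theorem}[Brinon {\cite{Bri06}, \cite[\S\S8.2--8.3]{Bri08}}]\label{thm:Brinon}
The module $D_R$ is finite projective over $R[1/p]$, and $D_L$ is finite-dimensional over $L$. Their linearized Frobenius maps are bijective. The map $D_L\otimes_L\cO\rB_\crys(\cO_C)\to V\otimes\cO\rB_\crys(\cO_C)$ is injective.
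\end{theorem}

Let $\rA^\dagger_R\subset\cR_R$ be the subring of series with coefficients in $R$.

\begin{theorem}[Andreatta--Brinon {\cite[Th.~4.35]{AB08}}]\label{thm:AB}
To a $G_R$-stable lattice in $V$ is attached a finite projective \'etale $(\varphi,\Gamma)$-module $\rD^\dagger$ over $\rA^\dagger_R$. For $N_R:=\rD^\dagger\otimes\cR_R$, there is a $(\varphi,G_R)$-equivariant isomorphism $N_R\otimes_{\cR_R}\tR(P)\simeq V\otimes\tR(P)$.
\end{theorem}

Write $N_{R_f}$, $N_L$ and $N_{L'}$ for the base changes of $N_R$. By the equivalence of Cherbonnier--Colmez \cite{CC98}, the submodule $N_{L'}$ of $V\otimes\tR(\cO_C)$ is the usual module $\rD^\dagger_{\mathrm{rig}}(V|_{G_{L'}})$.

\begin{theorem}[Berger {\cite[\S3.2, Th.~3.6]{Ber02}}]\label{thm:Berger}
The space $(V\otimes\rB_\crys(\cO_C))^{G_{L'}}$ is contained in $V\otimes\rB^+(\cO_C)[1/t]$. Inside $V\otimes\tR(\cO_C)[1/t]$, it equals $(N_{L'}[1/t])^{\Zp^\times}$.
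\end{theorem}

We finish the preparations with three lemmas.

\begin{lemma}\label{lem:free}
After shrinking $R$, the module $N_R$ is free. In particular, $N_L$ is free.
\end{lemma}
\begin{proof}
The module $\rD^\dagger/p$ is finite projective over the domain $(R/p)((\mu))$. It therefore has a free submodule whose cokernel is killed by a nonzero Laurent series. This series becomes a unit once its leading coefficient is inverted. A basis modulo $p$ lifts to a basis, because $p$ lies in the Jacobson radical of $\rA^\dagger_{R}$.
\end{proof}

\begin{lemma}\label{lem:inj}
The map $j\colon(V\otimes\cO\rB_\crys(P))^H\to V\otimes\cO\rB_\crys(\cO_C)$ is injective. An element of the source lies in $D_R$ if and only if its image lies in $D_L$.
\end{lemma}
\begin{proof}
We first show that the maps $j\circ g$, for $g\in G_R$, are jointly injective on $\rB_\crys(P)$. Suppose that all conjugates of $x\in\overline R$ lie in $p\cO_C$. Then the minimal polynomial of $x/p$ has coefficients in $R[1/p]\cap\cO_L=R$, so $x\in p\overline R$. This proves joint injectivity on $P/p$. The ring $\rA_\crys(Q)/p$ is free over $Q^\flat/(p^\flat)^p\simeq Q/p$, on a basis of divided powers independent of $Q$. So the maps are jointly injective on $\rA_\crys(P)/p$. The claim follows, since $\rA_\crys(P)$ is $p$-adically separated and $\rA_\crys(\cO_C)$ has no $p$-torsion or $t$-torsion.

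Now let $y$ be $H$-invariant with $j(y)=0$. The coefficients of $y$ in the $\xi^{[\alpha]}$ have the same two properties. Since $G_R=G_L\cdot H$, they are killed by every $j\circ g$. Hence $y=0$.

Finally, suppose $y$ is $H$-invariant and $j(y)\in D_L$. For $g\in G_L$, the element $gy-y$ is $H$-invariant and killed by $j$, so it vanishes. Thus $y$ is $G_R$-invariant. The converse is clear.
\end{proof}

From now on we view $D_R$ as a submodule of $D_L$. The last lemma is a relative form of Berger's regularization by Frobenius \cite[\S3.1]{Ber02}; see also \cite[\S5.2]{KL15}.

\begin{lemma}\label{lem:reg}
Let $Z$ be a matrix over $\tR(P)$ such that $\varphi(Z)=Z\Psi$ for a square matrix $\Psi$ over $\Ainf(P)[1/p]$. Then the entries of $Z$ lie in $\rB^+(P)$.
\end{lemma}
\begin{proof}
The equation $Z=\varphi^{-1}(Z\Psi)$ extends $Z$ successively to $\rB^{(0,\infty)}(P)$. It also gives $|Z|_{s/p}\leq c|Z|_s$ with $c$ independent of $s$. So each entry $x$ of $Z$ satisfies
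\begin{equation}\label{eq:growth}
\max\{1,|x|_s\}^s\longrightarrow1\qquad\text{as }s=p^{-h}\to0.
\end{equation}

Fix $0<2a<b$ and an integer $M\geq0$. Choose $x'=\sum[x_l]p^l$ in $\Ainf(P)[1/p,1/[\varpi]]$ within $p^{-M}$ of $x$ on $[a,b]$. We claim that $|x_l|\leq1$ for $l\leq M$. Given $s<a$, choose $x''$ in the same ring within $p^{-M}$ of $x$ on $[s,b]$. Since $|x'-x''|_a\leq p^{-M}$, the Teichm\"uller digits of $x'-x''$ of index at most $M$ have norm at most $1$. Those of $x''$ have norm at most
\[
\rho_s=(p^M\max\{1,|x|_s\})^s\geq1.
\]
By the homogeneity of Witt vector addition, the elements whose digits of index at most $M$ have norm at most $\rho_s$ form an additive group. So $|x_l|\leq\rho_s$ for $l\leq M$, and the claim follows from \eqref{eq:growth}.

Hence $\sum_{l\leq M}[x_l]p^l$ lies in $\Ainf(P)[1/p]$. Put $c'=\max\{1,|x|_a\}$, so that $|x_l|^{1/a}\leq c'p^l$. For $l>M$ and $s\geq2a$, we get
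\[
|x_l|^{1/s}p^{-l}\leq(c'p^l)^{1/2}p^{-l}\leq(c')^{1/2}p^{-M/2}.
\]
Letting $M\to\infty$ shows that $x$ is a limit of elements of $\Ainf(P)[1/p]$ on $[2a,b]$. This interval was arbitrary.
\end{proof}

\subsection{Periods at the Shilov point}
Replacing $V$ by $V(-h)$ multiplies all periods by $t^h$ and does not change the underlying module of $N_R$. So the assertions of Theorem~\ref{thm:D} are insensitive to Tate twists. Note that $\ev(D_L)$ is $G_{L'}$-invariant. By Theorems \ref{thm:Brinon} and \ref{thm:Berger}, we may and do assume in the rest of this section that
\begin{gather*}
D_R\subseteq V\otimes\cO\rB^+_\crys(P),\qquad D_L\subseteq V\otimes\cO\rB^+_\crys(\cO_C),\\
\ev(D_L)\subseteq N_{L'}\cap(V\otimes\rB^+(\cO_C)).
\end{gather*}

For $y\in D_L$, the elements $\partial^\alpha y$ tend to zero in the $L$-Banach space $V\otimes\cO\rB^+_\crys(\cO_C)$, by \eqref{eq:taylor}. Hence they tend to zero in the finite-dimensional space $D_L$.

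\begin{proposition}\label{prop:L}
The map $\ev$ is a Frobenius equivariant $L$-linear injection $D_L\hookrightarrow N_L^{\gamma=1}$. For $y\in D_L$ we have
\begin{equation}\label{eq:deriv}
\lim_{h\to\infty}\frac{\gamma_i^{p^h}(\ev y)-\ev y}{p^h}=t\,z_i\ev(\partial_iy),
\end{equation}
where the limit is taken for the norms $|\cdot|_s$ with $s$ large.
\end{proposition}
\begin{proof}
Let $\mathbf{y}$ be a row of basis vectors of $D_L$, and put $Z=\ev(\mathbf{y})$. We regard both as matrices using a basis of $V$. Write $\varphi(\mathbf{y})=\mathbf{y}\Phi$ and $\partial^\alpha\mathbf{y}=\mathbf{y}C_\alpha$, so that $\Phi$ is invertible and $C_\alpha\to0$. Formula \eqref{eq:taylor} reads
\begin{equation}\label{eq:yZ}
\mathbf{y}=Z\sum_\alpha\iota(C_\alpha)\xi^{[\alpha]}.
\end{equation}
By Theorem~\ref{thm:Brinon}, $\mathbf{y}$ has a nonzero maximal minor. So $Z$ has one too, and $\ev$ is injective on $D_L$. The image is $\gamma$-invariant because it is $G_{L'}$-invariant. We must show that it lies in $N_L$, and not only in $N_{L'}$.

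Let $e_i\in\mathbb{N}^d$ be the $i$-th standard vector, and consider the Taylor matrix
\[
E_i(w)=\sum_{l\geq0}C_{le_i}\frac{(z_iw)^l}{l!}.
\]
It has positive radius of convergence. Since the Frobenius is horizontal,
\[
E_i(w)\cdot\Phi|_{z_i\mapsto(1+w)z_i}=\Phi\cdot\sigma(E_i)\bigl((1+w)^p-1\bigr).
\]
The second factor on the left is invertible over $\cO_L[[w]][1/p]$. So if $E_i$ converges on a disc, it converges on the preimage of that disc under $w\mapsto(1+w)^p-1$. Thus $E_i$ converges on the open unit disc (Dwork's trick).

Let $g\in G_L$ lift $\gamma_i^c$, where $c\in\Zp$. The map $g\circ\ev\circ g^{-1}$ is $\rB_\crys(\cO_C)$-linear. It sends $\xi_i$ to $([\epsilon]^c-1)[z_i^\flat]$ and kills the other $\xi_l$. Applying it to \eqref{eq:yZ}, and using the invariance of $\mathbf{y}$, gives
\begin{equation}\label{eq:gZ}
g(Z)=Z\cdot E_i\bigl((1+\mu)^c-1\bigr).
\end{equation}
This is an identity over $\rB^+_\crys(\cO_C)$ between matrices over $\rB^+(\cO_C)$. By \ref{P1} and \ref{P2}, it holds over $\tR(\cO_C)$.

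Choose a basis $\mathbf{n}$ of $N_L$, and write $\gamma_i(\mathbf{n})=\mathbf{n}A_i$ with $A_i$ invertible over $\cR_L$. We have $Z=\mathbf{n}Y$ for a matrix $Y$ over $\cR_{L'}$. By \eqref{eq:gZ}, the matrix $\gamma_i(Y)=A_i^{-1}YE_i(\mu)$ also has entries in $\cR_{L'}$. On a suitable interval $I$, expand $Y=\sum_aY_a[z^\flat]^a$ as in \ref{P3}, with $Y_a$ over $\cR^I_L$. Then
\[
\gamma_i(Y)=\sum_a\gamma_i(Y_a)[\epsilon]^{a_i}[z^\flat]^a.
\]
This lies over $\cR^I_{L'}$ only if $Y_a=0$ whenever $a_i\neq0$. As this holds for every $i$, the Laurent coefficients of $Y$ lie in $L$. So $\ev(D_L)\subseteq N_L$.

Finally, \eqref{eq:deriv} follows by differentiating \eqref{eq:gZ} at $c=0$, for a basis that contains $y$.
\end{proof}

\subsection{The intersection formula}
Realize $N_R$ as a direct summand of $\cR_R^q$. An element of $N_L\subseteq\cR_L^q$ then lies in $N_R$ exactly when all its Laurent coefficients lie in $R[1/p]$. By Lemma~\ref{lem:dist}(iv), we have $N_L\cap N_R[1/t]=N_R$.

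\begin{proof}[Proof of Theorem~\ref{thm:D}]
The injection is $\ev$. With our choice of twist, we have to show that $D_R$ equals
\[
M:=\{y\in D_L:\ev(y)\in N_R\}.
\]

\textit{Step 1: $D_R\subseteq M$.}
Let $\mathbf{y}$ be a finite row of generators of $D_R$. By Theorem~\ref{thm:Brinon}, $\mathbf{y}=\varphi(\mathbf{y})\Psi$ for a matrix $\Psi$ over $R[1/p]$. Let $Z$ be the image of $\ev(\mathbf{y})$ over $\rB^{(0,1/2]}(P)$. The equation $Z=\varphi(Z)\iota(\Psi)$ extends $Z$ successively to an $H$-invariant row in $V\otimes\rB^{(0,\infty)}(P)$. By \ref{P1} and Theorem~\ref{thm:AB}, its members lie in $N_R\otimes\tR(R_\infty)$.

The rows $j(Z)$ and $\ev(j(\mathbf{y}))$ agree on $(0,1/2]$, so they are equal. By Proposition~\ref{prop:L}, their members lie in $N_L$. Comparing the expansions \ref{P3} for $R$ and for $\cO_L$, we see that the Laurent coefficients lie in $R[1/p]$.

\textit{Step 2: $M$ is finitely generated and stable under $\varphi$ and the $\partial_i$.}
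Choose coefficient functionals on $\cR_L^q$ whose composites with $\ev$ define an isomorphism $\lambda\colon D_L\to L^r$. It embeds $M$ in $R[1/p]^r$. So $M^+=M\cap\lambda^{-1}(\cO_L^r)$ embeds in $R^r$ and is a finite $R$-module, with $M=M^+[1/p]$. Stability under $\varphi$ is clear.

Let $y\in M$. Since $N_R$ is $\Gamma$-stable and $R[1/p]$ is closed in $L$, formula \eqref{eq:deriv} shows that $tz_i\ev(\partial_iy)\in N_R$. Hence $\partial_iy\in M$ by Lemma~\ref{lem:dist}(iv).

\textit{Step 3: $M\subseteq D_R$.}
Let $\mathbf{y}$ be a finite row of generators of $M^+$. By Step 2, we can write $\varphi(\mathbf{y})=\mathbf{y}\Psi$ and $\partial^\alpha\mathbf{y}=\mathbf{y}C_\alpha$ with matrices over $R[1/p]$. We may choose $C_\alpha\to0$, because $\partial^\alpha\mathbf{y}\to0$ in $D_L$ and $M\cap\lambda^{-1}(p^l\cO_L^r)=p^lM^+$.

Regard $Z=\ev(\mathbf{y})$ as a row in $N_R\subseteq(V\otimes\tR(P))^H$. It satisfies $\varphi(Z)=Z\iota(\Psi)$. By Lemma~\ref{lem:reg}, its members lie in $(V\otimes\rB^+(P))^H$. Using \ref{P2}, we can thus form the row
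\[
\mathbf{y}_R=Z\sum_\alpha\iota(C_\alpha)\xi^{[\alpha]}\quad\text{in }(V\otimes\cO\rB^+_\crys(P))^H.
\]
Taylor's formula \eqref{eq:taylor} gives $j(\mathbf{y}_R)=\mathbf{y}$. By Lemma~\ref{lem:inj}, the members of $\mathbf{y}_R$ lie in $D_R$.
\end{proof}

The proof applies equally to each $R_f$, with the module $N_{R_f}$.

\section{Purity}
We return to a general field $K$ and prove Theorems \ref{thm:A} and \ref{thm:B}. Fix a small open $U=\Spf(R\otimes_W\cO_K)$, and let $V$ be the representation of $G_U=\pi_1(U_\eta)$ given by $T[1/p]$.

\subsection{Two reductions}\label{sub:reductions}
The group $G_U$ is open in $G_R$, and $G_L$ is open in $G_{L_0}$. The period rings are those of \S\ref{sub:rings} for $R$ and $L_0$, together with $\cO\rB_\st=\cO\rB_\crys[\log[p^\flat]]$. By definition,
\[
\rD_{*,R}(T)=(V\otimes\cO\rB_*(P))^{G_U},\qquad\rD_{*,L}(T|_{\Spa(L)})=(V\otimes\cO\rB_*(\cO_C))^{G_L}.
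\]
The second space is finite-dimensional over $L_0$; see \cite[\S2.2]{Mor14} for the semi-stable case.

\begin{lemma}\label{lem:reduce}
There is a representation $V'$ of $G_R$ with compatible identifications
\[
\rD_{*,R_f}(T)=\rD_{\crys,R_f}(V')\ \text{ for all }f,\qquad\rD_{*,L}(T|_{\Spa(L)})=\rD_{\crys,L_0}(V').
\]
\end{lemma}
\begin{proof}
For $*=\crys$, let $V'$ be the induction of $V$ from $G_U$ to $G_R$. As $L_0\otimes_W\cO_K$ is a field, $G_{L_0}$ acts transitively on $G_R/G_U$. So the induction commutes with restriction to $R_f$ and to $L_0$, and the claim is Shapiro's lemma.

For $*=\st$, the space $V_h$ of polynomials of degree at most $h$ in $\log[p^\flat]/t$ with coefficients in $\Qp$ is Galois stable. We have $\cO\rB_\st=\bigcup_hV_h\otimes\cO\rB_\crys$. Thus $\rD_\st(V)=\bigcup_h\rD_\crys(V\otimes V_h)$, over each $R_f$ and over $L$. Over $L$ the union stabilizes at some $h$. It stabilizes at the same $h$ over $R_f$. Indeed, the leading coefficient in $\log[p^\flat]$ of a nonzero semi-stable period is a nonzero crystalline period, and it stays nonzero over $L$ by Lemma~\ref{lem:inj} and the first case. Now apply the first case to $V\otimes V_h$.
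\end{proof}

\subsection{Proof of the conjecture}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:reduce}, we may assume $K=W[1/p]$ and $*=\crys$. After a Tate twist, $\ev$ embeds $D_L$ in $N_L^{\gamma=1}$. Theorem~\ref{thm:D} then gives
\begin{equation}\label{eq:int}
\rD_{\crys,R_f}(V)=D_L\cap N_{R_f}\qquad\text{for all }f.
\end{equation}

Take elements of $D_R$ that are linearly independent over $R$. The matrix of their Laurent coefficients has entries in the domain $R[1/p]$, so it has a nonzero maximal minor. Hence the elements are linearly independent over $L$. This proves injectivity.

By Lemma~\ref{lem:free}, we can shrink $R$ so that $N_R$ is free. Theorem~\ref{thm:E} applies to the $\varphi$-stable subspace $D_L$ of $N_L^{\gamma=1}$. It provides $f$ and a basis of $D_L$ in $N_{R_f}$. By \eqref{eq:int}, this basis lies in $\rD_{\crys,R_f}(V)$. This proves surjectivity for $R_f$ and all its further shrinkings. One of these defines an open subset of the pure locus, and Conjecture~\ref{conj} follows.
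\end{proof}

\subsection{The complement of the pure locus}
Put $r=\dim\rD_{*,L}(T|_{\Spa(L)})$. An injection between isocrystals of equal rank is an isomorphism. So by Theorem~\ref{thm:A}, a small open lies in the pure locus if and only if $\rD_{*,R}(T)$ has rank $r$. We need one more known result.

\begin{theorem}[Kedlaya, Shiho {\cite{Shi11}, \cite[Thm.~5.1]{Ked22}}]\label{thm:KS}
On a smooth $k$-variety, restriction of convergent $F$-isocrystals to the complement of a closed subset of codimension at least two is an equivalence of categories.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Omega$ be the pure locus, and suppose its complement has an irreducible component of codimension at least two. Choose a small open $U$ that meets this component and no other. By Theorem~\ref{thm:KS}, the $F$-isocrystal $\cE_{*,T}|_{U\cap\Omega}$ extends to $U_k$. So there is a finite projective $R[1/p]$-module $M$ of rank $r$ with compatible isomorphisms
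\[
M\otimes_RR_f\simeq\rD_{*,R_f}(T),
\]
where $f$ runs over the elements whose nonvanishing locus lies in $\Omega$.

Apply Lemma~\ref{lem:reduce} and twist, so that \eqref{eq:int} holds. The isomorphisms above define a single embedding $M\subseteq D_L$, whose image lies in $N_{R_f}$ for each such $f$. Since $R/p$ is normal and $U_k\smallsetminus\Omega$ has codimension at least two, we have $\bigcap_f(R/p)[1/f]=R/p$. By \eqref{eq:digit}, it follows that $\bigcap_fR_f[1/p]=R[1/p]$. Looking at Laurent coefficients, we obtain
\[
M\subseteq D_L\cap N_R=D_R.
\]
Thus $D_R$ has rank $r$, and $U_k\subseteq\Omega$. This contradicts the choice of $U$.
\end{proof}

We end by showing that the shrinking in Theorem~\ref{thm:A} and the divisor in Corollary~\ref{cor:C} are needed.

\begin{example}\label{ex}
Let $X=\Spf(W\langle z\rangle)$. The discriminant of $w^{p+1}+zw^p+p$, as a polynomial in $w$, is $p^p$ times a unit of $W\langle z\rangle$. So the polynomial defines a finite \'etale cover of $X_\eta$. Let $T$ be the direct image of $\Zp$. Modulo $p$ the polynomial is $w^p(w+z)$. By Hensel's lemma the cover is disconnected over $\{|z|=1\}$, so $\cE_{\crys,T}$ has generic rank at least two. At $z=0$ the polynomial is Eisenstein. So inertia acts transitively on the fiber there, and $\rD_\crys(T|_{z=0})$ has dimension one. Hence the origin of $X_k$ is not in the pure locus.
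\end{example}

\begin{thebibliography}{DLMS24}

\bibitem[Abh23]{Abh23} Abhinandan, \emph{Crystalline representations and Wach modules in the relative case II}, arXiv:2309.16446.

\bibitem[AB08]{AB08} F.~Andreatta and O.~Brinon, \emph{Surconvergence des repr\'esentations $p$-adiques: le cas relatif}, Ast\'erisque \textbf{319} (2008), 39--116.

\bibitem[Ber02]{Ber02} L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002), 219--284.

\bibitem[Bri06]{Bri06} O.~Brinon, \emph{Repr\'esentations cristallines dans le cas d'un corps r\'esiduel imparfait}, Ann. Inst. Fourier \textbf{56} (2006), 919--999.

\bibitem[Bri08]{Bri08} O.~Brinon, \emph{Repr\'esentations $p$-adiques cristallines et de de Rham dans le cas relatif}, M\'em. Soc. Math. Fr. \textbf{112} (2008).

\bibitem[CC98]{CC98} F.~Cherbonnier and P.~Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. \textbf{133} (1998), 581--611.

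\bibitem[Du26]{Du26} H.~Du, \emph{$p$-adic Hodge theory of de Rham local systems, II: semistable reduction theorem and monodromy}, arXiv:2612.02411.

\bibitem[DLMS24]{DLMS24} H.~Du, T.~Liu, Y.~S.~Moon and K.~Shimizu, \emph{Log prismatic $F$-crystals and purity}, arXiv:2404.19603.

\bibitem[FF18]{FF18} L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[Guo26]{Guo26} H.~Guo, \emph{Ogus's conjecture on $F$-isocrystals}, arXiv:2606.22637.

\bibitem[GY24]{GY24} H.~Guo and Z.~Yang, \emph{Pointwise criteria of $p$-adic local systems}, arXiv:2409.19742.

\bibitem[Ked22]{Ked22} K.~S.~Kedlaya, \emph{Notes on isocrystals}, J. Number Theory \textbf{237} (2022), 353--394.

\bibitem[KL15]{KL15} K.~S.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque \textbf{371} (2015).

\bibitem[Kis03]{Kis03} M.~Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. \textbf{153} (2003), 373--454.

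\bibitem[Moo24]{Moo24} Y.~S.~Moon, \emph{A note on purity of crystalline local systems}, Doc. Math. \textbf{29} (2024).

\bibitem[Mor14]{Mor14} K.~Morita, \emph{Crystalline and semi-stable representations in the imperfect residue field case}, Asian J. Math. \textbf{18} (2014).

\bibitem[Shi11]{Shi11} A.~Shiho, \emph{Purity for overconvergence}, Selecta Math. \textbf{17} (2011); arXiv:1007.3345.

\bibitem[Tsu]{Tsu} T.~Tsuji, \emph{Crystalline sheaves and filtered convergent $F$-isocrystals on log schemes}, unpublished manuscript.

\end{thebibliography}
\end{document}
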